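# Determining the source of phase noise at any operating point: Reconstruction of strong and fast damping and frequency fluctuations in a driven Duffing oscillator

Claude

*Autonomous unpublished manuscript*

## Abstract

We show how to recover the joint statistics of damping and resonance frequency fluctuations from the quadratures of a driven Duffing oscillator. The fluctuations may be large, fast, non-Gaussian and mutually correlated, and the oscillator may be linear, close to a bifurcation, or switching between branches. Thermal noise is treated without linearization. With ideal readout, one record of length $T$ gives any correlation function of order $q$ with an error of order $(\ln T)^{q/2}/\sqrt T$. This bound is independent of the drive, the detuning and the nonlinearity, and no method can improve its rate by more than the logarithm. The reconstruction still converges, more slowly, under white readout noise of any intensity. We also find that the motion carries equal information about the two parameters, and that the nonlinearity affects this information only through the mean square amplitude.

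## 1. Introduction

The stability of a micro- or nanomechanical resonator is often set by fluctuations of its own parameters, and in many devices their origin is unknown [1]. Fluctuations of the resonance frequency limit clocks and mass sensors. Fluctuations of the damping report on the environment, for example on vortices in superfluid helium [2]. Both appear as phase noise. To find the mechanism, one must first learn which parameter fluctuates, and with what statistics.

For a driven Duffing oscillator, Barquist *et al.* [2] proposed comparing the amplitude noise with the quadrature noise off resonance. Their test uses the first-order response to small, quasi-static fluctuations. It requires strong nonlinearity, identifies the dominant source, and omits thermal and readout noise. Maillet *et al.* [3] used the statistics of bifurcation frequencies, which requires many sweeps.

For a linear oscillator more is known. Maizelis, Roukes and Dykman [4] showed that correlators of the complex amplitude are insensitive to additive noise. They recovered from them the full statistics of $\delta$-correlated frequency noise, and also treated weak noise and Markov noise. Their method has been applied experimentally [5], and frequency noise can also be read from driven spectra [6]. Recent work on nonlinear resonators uses Kerr locking to suppress frequency noise [7], or comb lineshapes to select among noise models [8]. We know of no result that recovers general joint statistics of damping and frequency in a nonlinear oscillator at finite temperature.

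Here we give such a result, with a finite-time error bound. We start by solving the equation of motion for its coefficients. This idea is familiar from vibration analysis [9], optomechanics [10] and the statistics of diffusions in the small-noise limit [11]. At finite temperature it meets two obstacles. It divides by the complex amplitude, which noise can carry arbitrarily close to zero, and its nonlinear operations rectify the readout noise. We remove both obstacles. The main results are Eqs. (13) and (15).

We consider the open-loop system of Ref. [2], with a thermal force added:

$$
\ddot x+2\Gamma(t)\dot x+\omega_0^2(t)x+\alpha_3x^3=g_0\cos\omega t+f_{\rm th}(t).
$$

Write $x=\mathrm{Re}(ue^{-i\omega t})$, with $u=X+iY=ae^{i\phi}$. For a high quality factor, and parameters that vary slowly compared with the vibration period, the standard rotating-frame equation is [12]

$$
du=[f(u)-\theta(t)u]\,dt+\sqrt{D(t)}\,dW,\qquad f(u)=iF-(\lambda+i\Pi|u|^2)u. \tag{1}
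$$

Here $F=g_0/2\omega$, $\Pi=3\alpha_3/8\omega$, and the real and imaginary parts of $W$ are independent standard Brownian motions. The constant $\lambda=\bar\Gamma+i(\bar\omega_0-\omega)$ holds reference values of the parameters. The unknown is

$$
\theta(t)=\delta\Gamma(t)+i\,\delta\omega_0(t),\qquad \delta\Gamma=\Gamma-\bar\Gamma,\quad\delta\omega_0=\omega_0-\bar\omega_0 .
$$

We take $F$ and $\Pi$ to be calibrated. We assume that $\theta$ and $D$ are independent of $W$, and that

$$
|\theta|\le\Lambda,\qquad 0<\Gamma_-\le\Gamma(t),\bar\Gamma\le\Gamma_+,\qquad 0<D_-\le D(t)\le D_+ . \tag{2}
$$

The bound $\Lambda$ need not be small, and $D$ may follow $\Gamma$, as the fluctuation-dissipation theorem requires. We fix $u(0)$ and an arbitrary measurable history of $\theta$ and $D$. Brackets $\langle\cdot\rangle$ then denote averages over thermal and readout noise, and $\|Z\|_p=\langle|Z|^p\rangle^{1/p}$.

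Itô's formula gives, for integer $m\ge1$,

$$
\frac{d}{dt}\langle a^{2m}\rangle\le-2m\Gamma_-\langle a^{2m}\rangle+2mF\langle a^{2m-1}\rangle+2m^2D_+\langle a^{2m-2}\rangle . \tag{3}
$$

Hence the solution does not explode, and all its moments are bounded uniformly in time. By Eq. (1), $\|u(t)-u(t')\|_p=O(|t-t'|^{1/2})$ over bounded time differences.

The measured record consists of samples with integration time $h$:

$$
y_j=v_j+\zeta_j,\qquad v_j=\frac1h\int_{jh}^{(j+1)h}u\,dt . \tag{4}
$$

The readout errors $\zeta_j$ are circular Gaussian variables, independent of one another and of the motion, with $\langle|\zeta_j|^2\rangle=\sigma^2$. White noise of two-sided spectral density $S$ in each quadrature gives $\sigma^2=2S/h$.

## 2. Results

We first construct two signals, one for the damping and one for the frequency, and determine how thermal and readout noise act on them. We then bound the error of their correlation functions and compare it with the limits that apply to any method. Finally we discuss the relation to the test of Ref. [2].

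***Damping and Frequency Fluctuations.*** Without additive noise, dividing Eq. (1) by $u$ gives

$$
\Gamma(t)=\frac{F\sin\phi}{a}-\frac{\dot a}{a},\qquad
\omega_0(t)-\omega=\frac{F\cos\phi}{a}-\Pi a^2-\dot\phi . \tag{5}
$$

With thermal noise, the error in these expressions has variance proportional to $\langle a^{-2}\rangle$. This diverges whenever the probability density is positive at the origin. We therefore mask the origin. A *mask of width* $\ell$ is a smooth function $P(\rho)$ of $\rho=|u|^2$ such that

$$
P(0)=1,\qquad 0\le P\le1,\qquad |P'|\le1/\ell,\qquad \int_0^\infty P\,d\rho\le8\ell . \tag{6}
$$

The simplest example is $e^{-\rho/\ell}$. We replace $1/u$ by

$$
g(u)=\frac{1-P(|u|^2)}{u}.
$$

Since $1-P\le\min(1,\rho/\ell)$, we have $|g|^2\le\min(1/\ell,1/\rho)$. Also $|\partial_ug|+|\partial_{\bar u}g|\le3/\ell$.

Divide time into bins $[k\tau,(k+1)\tau)$, where $\tau$ is the desired resolution. Let $\theta_k$ be the average of $\theta$ over bin $k$, and let $\int_k$ denote the Itô integral over that bin. For a continuous, noiseless record, define

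$$
z_k^\circ=\frac1\tau\int_k g(u)\,[f(u)\,dt-du].
$$

Substituting Eq. (1) gives the exact identity

$$
z_k^\circ=\theta_k-d_k+\xi_k,\qquad
d_k=\frac1\tau\int_k\theta P\,dt,\qquad
\xi_k=-\frac1\tau\int_k g\sqrt D\,dW . \tag{7}
$$

The real part of $z_k^\circ$ is the damping signal, and the imaginary part is the frequency signal. The term $d_k$ is the signal lost under the mask. The term $\xi_k$ has zero mean given the past.

Because $P$ is real, the mask does not mix the two signals. If $\delta\Gamma\equiv0$, every correlator of $\mathrm{Re}\,z^\circ_k$ between distinct bins vanishes exactly, however strong the frequency noise. The same holds with the roles exchanged. The damping signal also does not require knowledge of $\Pi$ or of the detuning.

***Thermal Noise.*** To control $d_k$ and $\xi_k$ we must know how often the oscillator visits the origin. The following bound involves neither the drive, the detuning nor the nonlinearity.

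**Lemma.** *Given the motion up to time $t'\le t-\tau$, the variable $|u(t)|^2$ has a probability density no larger than $1/V$, where*

$$
V=\frac{D_-}{\Gamma_+}\left(1-e^{-2\Gamma_+\tau}\right). \tag{8}
$$

The reason is that the conservative motion preserves area. This principle is known for diffusion with divergence-free drift [13], and we derive the version we need by symmetrization.

*Proof.* Let $\gamma_v$ be the centered circular Gaussian with mean square $v$. For a set $\mathcal A$, let $\mathcal A^*$ be the centered disc of equal area. Call a distribution *dominated by* $\gamma_v$ if it gives every $\mathcal A$ a probability of at most $\gamma_v(\mathcal A^*)$.

Split each short step of Eq. (1), with the coefficients averaged over the step, into four maps:

1. a translation by $iF\,dt$;
2. a twist $u\to u\exp[-i(\omega_0-\omega+\Pi|u|^2)dt]$;
3. a contraction $u\to e^{-\Gamma dt}u$;
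4. a Gaussian kick of mean square $v'=2D\,dt$.

The first two preserve area, and hence domination. The third replaces $v$ by $e^{-2\Gamma dt}v$. For the fourth, let $\psi$ be the density before the kick and $\psi^*$ its symmetric decreasing rearrangement. Riesz's rearrangement inequality [14] gives the first step in

$$
\int_{\mathcal A}\psi*\gamma_{v'}\le\int\psi^*\,(\gamma_{v'}*1_{\mathcal A^*})\le\int\gamma_v\,(\gamma_{v'}*1_{\mathcal A^*})=\gamma_{v+v'}(\mathcal A^*).
$$

The second step holds because $\gamma_{v'}*1_{\mathcal A^*}$ decreases radially, and $\psi^*$ gives no centered disc more probability than $\gamma_v$ does.

Starting from the point $u(t')$, the first kick produces a shifted Gaussian, which is dominated. Domination then persists. The splitting scheme converges in probability, because the drift is locally Lipschitz and the solution does not explode. The inequality therefore passes to the limit for open sets, with $\dot v=-2\Gamma v+2D$ and $v(t')=0$. By Eq. (2), $v(t)\ge V$. Finally, $\gamma_v(\mathcal A^*)\le|\mathcal A|/\pi v$, and we take $\mathcal A$ to be an annulus. ∎

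Let $\mathcal F_k$ denote the history of the motion up to time $(k-1)\tau$, one bin before bin $k$ begins. For $t$ in bin $k$, the Lemma gives

$$
\langle P\,|\,\mathcal F_k\rangle\le\frac{8\ell}{V},\qquad
\langle|g|^2\,|\,\mathcal F_k\rangle\le\frac1V\int_0^V\min\left(\frac1\ell,\frac1\rho\right)d\rho .
$$

Define

$$
\beta^2=\frac{2D_+}{\tau}\,\frac{1+\ln_+(V/\ell)}{\max(V,\ell)},\qquad B=\Lambda+\beta ,
$$

where $\ln_+=\max(\ln,0)$. The Itô isometry and the bound $|\theta_k-d_k|\le\Lambda$ yield

$$
\langle|d_k|\,|\,\mathcal F_k\rangle\le\frac{8\Lambda\ell}{V},\qquad
\langle|\xi_k|^2\,|\,\mathcal F_k\rangle\le\beta^2,\qquad
\langle|z_k^\circ|^2\,|\,\mathcal F_k\rangle\le B^2 . \tag{9}
$$

Narrowing the mask thus reduces the lost signal linearly in $\ell$, while the noise variance grows only logarithmically.

***Readout Noise.*** We next find functions of a noisy sample $y=v+\zeta$ whose means are exactly $g(v)$ and $g(v)f(v)$. Such unbiased corrections are a standard tool for measurement error [15], and here they exist in closed form.

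Let $g_s(u)=(1-e^{-|u|^2/s})/u$. The average of $1/(u+\zeta)$ over a circle $|\zeta|=\text{const}$ is $1/u$ if $|\zeta|<|u|$, and zero if $|\zeta|>|u|$. Therefore $g_s$ is the convolution of $1/u$ with $\gamma_s$. For $s>\sigma^2$, put

$$
\epsilon=s-\sigma^2,\qquad \Phi_s(y)=\frac s\epsilon\,e^{-|y|^2/\epsilon}.
$$

Variances add under Gaussian convolution, so averaging over $\zeta$ gives

$$
\langle g_\epsilon(y)\rangle_\zeta=g_s(v),\qquad
\langle\Phi_s(y)\rangle_\zeta=e^{-|v|^2/s},\qquad
\langle s^2\partial_s\Phi_s(y)\rangle_\zeta=|v|^2e^{-|v|^2/s}.
$$

The last identity is the derivative of the second at fixed $\sigma$. Explicitly, $s^2\partial_s\Phi_s=(s^2|y|^2/\epsilon^2-s\sigma^2/\epsilon)\Phi_s$. It follows that

$$
H_s(y)=iFg_\epsilon(y)-\lambda\,[1-\Phi_s(y)]-i\Pi\left[|y|^2-\sigma^2-s^2\partial_s\Phi_s(y)\right] \tag{10}
$$

has mean $g_s(v)f(v)$.

Now take a mask of the form $P=\sum_\mu c_\mu e^{-\rho/s_\mu}$, a finite sum with every $s_\mu\ge2\sigma^2$. Set $G=\sum_\mu c_\mu g_{s_\mu-\sigma^2}$ and $H=\sum_\mu c_\mu H_{s_\mu}$. With $\tau/h$ an integer of at least 2, the reconstructed signal is

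$$
z_k=\frac1\tau\sum_{jh\,\in\,\text{bin }k}\left[hH(y_j)-G(y_j)(y_{j+2}-y_{j+1})\right]. \tag{11}
$$

The three samples in each term carry independent readout errors. The average of $z_k$ over readout noise is therefore exactly

$$
\bar z_k=\frac1\tau\sum_{jh\,\in\,\text{bin }k}g(v_j)\left[hf(v_j)-(v_{j+2}-v_{j+1})\right]. \tag{12}
$$

A single exponential mask cannot be made narrower than the readout noise, but a sum can. Let $L_j$ be the Legendre polynomials, and for an integer $r\ge\sigma^2/2\ell$, $r\ge1$, define

$$
P=w\,Q(w)^2,\qquad w=e^{-\rho/(8r^2\ell)},\qquad Q(w)=\frac1{r^2}\sum_{j=0}^{r-1}(2j+1)L_j(2w-1).
$$

We call this the Legendre mask. It has the required properties:

- Since $Q(1)=1$ and $|Q|\le1$ on $[0,1]$, we have $P(0)=1$ and $0\le P\le1$.
- Orthogonality gives $\int_0^1Q^2dw=r^{-2}$, so $\int P\,d\rho=8\ell$.
- By Markov's inequality [16], a polynomial of degree below $2r$ that is bounded by 1 on $[0,1]$ has slope at most $8r^2$ there. Hence $|P'|\le1/\ell$.
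- The scales are $s_\mu=8r^2\ell/\mu$ with $1\le\mu<2r$, so $s_\mu\ge4r\ell\ge2\sigma^2$.

The coefficients of $L_j(2w-1)$ alternate in sign, so their absolute values sum to $L_j(3)\le6^j$. Consequently $\sum_\mu|c_\mu|\le36^r$.

***Accuracy of the Reconstruction.*** Choose an order $q$ and integer offsets $0=m_1<\dots<m_q$ that differ by at least 2. For each $n$, let $[\,\cdot\,]_n$ select either the real part (damping) or the imaginary part (frequency). Define

$$
C=\frac1N\sum_{k=1}^N\prod_{n=1}^q[\theta_{k+m_n}]_n,\qquad
\hat C=\frac1N\sum_{k=1}^N\prod_{n=1}^q[z_{k+m_n}]_n .
$$

The quantity $C$ is the correlation function that an observer with direct access to $\Gamma(t)$ and $\omega_0(t)$ would obtain over the same period. Order $q=2$ gives the autocorrelations and the cross-correlation, and higher orders give the non-Gaussian statistics.

**Theorem.** *For every history satisfying Eq. (2),*

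$$
\langle|\hat C-C|\rangle\le qB^{q-1}\left(\frac{\beta}{\sqrt N}+\Lambda b\right)+q\,\nu R^{q-1}\sqrt{\frac3N}+K\left(1+\frac1\ell\right)^q\sqrt h . \tag{13}
$$

*Here*

$$
b=\min\left(\frac{8\ell}V,\sqrt{\bar P}\right),\qquad
R=\sup_k\|z_k\|_{2q},\qquad
\nu=\sup_k\|z_k-\bar z_k\|_{2q}\le2R,
$$

*and $\bar P$ is the largest value of $\langle P(|u(t)|^2)\rangle$ in the bins used. The constant $K$ depends only on $F$, $\Pi$, $\lambda$, $u(0)$, $\tau$, $q$ and the bounds in Eq. (2). For a continuous, noiseless record, with $z^\circ_k$ in place of $z_k$, the last two terms are absent.*

The three terms come from thermal noise and the mask, from readout noise, and from sampling, respectively.

*Proof.* We pass from $\theta_k$ to $z_k^\circ$, then to $\bar z_k$, then to $z_k$. Each time we use

$$
\prod_nA_n-\prod_nA'_n=\sum_{n}\Big(\prod_{n'<n}A_{n'}\Big)(A_n-A'_n)\Big(\prod_{n'>n}A'_{n'}\Big). \tag{14}
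$$

*Step 1: thermal noise.* Take $A$ from $z^\circ$ and $A'$ from $\theta$. By Eq. (7), the $n$th term is $M_k[\xi_{k+m_n}-d_{k+m_n}]_n$. Here $M_k$ is a product of earlier values of $z^\circ$ and later values of the fixed history $\theta$. Because the offsets differ by at least 2, $M_k$ is determined by $\mathcal F_{k+m_n}$. Conditioning repeatedly with Eq. (9) gives

$$
\|M_k\|_2\le B^{q-1},\qquad \|M_k\,\xi_{k+m_n}\|_2\le\beta B^{q-1},\qquad \langle|M_k\,d_{k+m_n}|\rangle\le B^{q-1}\frac{8\Lambda\ell}{V}.
$$

Since $P^2\le P$, the Cauchy–Schwarz inequality also bounds the last average by $B^{q-1}\Lambda\sqrt{\bar P}$. The variables $M_k[\xi_{k+m_n}]_n$ are martingale differences in $k$, and hence orthogonal. Their average has root mean square at most $\beta B^{q-1}/\sqrt N$. Summing over $n$ gives the first term of Eq. (13).

*Step 2: sampling.* We have $v_{j+2}-v_{j+1}=\int\chi_j\,du$, where $\chi_j$ is the triangle of unit height on $[(j+1)h,(j+3)h]$. The corresponding sum in Eq. (12) is therefore an integral $\int\tilde g\,du$, with $\tilde g=\sum_j\chi_j\,g(v_j)$. This is an Itô integral, because $v_j$ is known at time $(j+1)h$.

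The triangles sum to the indicator function of bin $k$, except on two end intervals of length $2h$. Inside the bin and away from these intervals, the Lipschitz bound on $g$ gives $\|\tilde g-g(u)\|_p=O(\sqrt h/\ell)$ for every finite $p$. On the end intervals, both integrands are bounded by $\ell^{-1/2}$. In the same way, for $t$ in sample $j$,

$$
\|g(v_j)f(v_j)-g(u(t))f(u(t))\|_p=O\big((1+1/\ell)\sqrt h\big).
$$

We apply the Burkholder–Davis–Gundy inequality to the $dW$ terms, and Hölder's inequality with the moment bounds from Eq. (3) to the $dt$ terms. This gives

$$
\|\bar z_k-z_k^\circ\|_{2q}=O\big((1+1/\ell)\sqrt h\big),\qquad \|z_k^\circ\|_{2q}=O(1+\ell^{-1/2}).
$$

Equation (14) and Hölder's inequality then give the last term of Eq. (13).

*Step 3: readout noise.* Condition on the entire motion, and take $A$ from $z$ and $A'$ from $\bar z$. The $n$th term of Eq. (14) has root mean square at most $\nu R^{q-1}$, by the Hölder and Jensen inequalities.

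Compare the terms labeled $k$ and $k'\ge k+2$. The factor $[z_{k'+m_n}-\bar z_{k'+m_n}]_n$ has zero conditional mean, and it uses readout errors that occur in no other factor of either term. The two terms are therefore orthogonal. At most $3N$ of the $N^2$ pairs survive in the mean square, which gives the middle term of Eq. (13). ∎

The Theorem has three consequences.

*(i) Ideal readout.* Take $P=e^{-\rho/\ell}$ with $\ell=V/(8\sqrt N)$. Then $b\le N^{-1/2}$, and

$$
\langle|\hat C-C|\rangle\le\frac{q}{\sqrt N}\left[\Lambda+\sqrt{\frac{2D_+}{D_-}\,\frac{\Gamma_+\,[1+\ln(8\sqrt N)]}{\tau\,(1-e^{-2\Gamma_+\tau})}}\;\right]^q . \tag{15}
$$

The right side contains neither the drive, the detuning, the nonlinearity nor the initial state. The thermal noise enters only through the ratio $D_+/D_-$. The bound therefore does not deteriorate at a bifurcation, and the record need not be longer than the switching time between branches. No stationarity or decay of correlations is required of $\theta$.

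*(ii) White readout noise of any intensity.* Work in fixed units and use the Legendre mask, with

$$
\ell=(\ln N)^{-1/(2q+4)},\qquad h=\tau/\lceil\ell^{-2q-2}\rceil,\qquad r=1+\lfloor\sigma^2/2\ell\rfloor .
$$

Since $\sigma^2=2S/h$, we have $r=O(\ell^{-2q-3})=o(\ln N)$. Every component of the mask has $s/\epsilon\le2$ and $\epsilon\ge2\ell$. Equations (10) and (11) then give

$$
R=O\big(36^r(1+\sigma^2)(1+1/\ell)/h\big)=N^{o(1)} .
$$

The readout term of Eq. (13) is thus $N^{-1/2+o(1)}$. The remaining terms are $O(\ell\,|\ln\ell|^{(q-1)/2})$. Hence $\langle|\hat C-C|\rangle\to0$ for every $S$, even if the readout noise exceeds the signal.

Suppose also that $\theta$ is stationary and continuous in probability. The ensemble mean of $C$ is then a joint moment of its bin averages. Letting $\tau\to0$ gives all joint moments of $\theta$ at distinct times, and at coincident times by continuity. Bounded variables are determined by their moments. Therefore *the statistics of the noisy record, at a single arbitrary operating point, determine the complete joint law of $\Gamma(t)$ and $\omega_0(t)$.*

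*(iii) Large amplitude.* In the usual experimental situation a single exponential suffices, with $\ell\ge2\sigma^2$. If $a\ge a_{\min}$ at each time except with probability $p_0$, then $\bar P\le e^{-a_{\min}^2/\ell}+p_0$. Apart from these excursions, the loss under the mask is exponentially small in $a_{\min}^2/\ell$.

***Limits for Any Method.*** Consider two histories $\theta$ and $\theta'$ with the same $D(t)$ and $u(0)$. By Girsanov's theorem [17], the relative entropy between the two distributions of the motion over a time $T$ is

$$
\mathcal K(\theta\|\theta')=\int_0^T\frac{\langle a^2(t)\rangle_\theta}{2D(t)}\left[(\Gamma-\Gamma')^2+(\omega_0-\omega_0')^2\right]dt . \tag{16}
$$

Sampling and readout noise can only decrease it. Damping and frequency enter with the same weight, and $\Pi$ enters only through $\langle a^2\rangle$.

Equation (16) shows that the rate in Eq. (15) is optimal up to the logarithm. Take any history for which $C$ stays away from zero as $N$ grows, and let $\theta'=(1-c/\sqrt N)\theta$. For a small enough constant $c$, we have $\mathcal K\le1/2$. By Pinsker's inequality, the two distributions then differ by at most $1/2$ in total variation. For any estimator, the two mean errors must sum to at least $|C-C'|/2$, where $C'=(1-c/\sqrt N)^qC$. This is of order $N^{-1/2}$.

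For weak thermal noise, the error in each bin is optimal including its constant, even when $\theta$ is large. Let $D$ be constant and fix the state at the start of a bin. Suppose the trajectory $u_0(t)$ for $D=0$ avoids the origin during that bin, and put $J=\int_k|u_0|^{-2}dt$.

Perturb either $\Gamma$ or $\omega_0$ within the bin by $\eta/|u_0|^2$, where $|\eta|\le\eta_0\propto D^{1/4}$. The bin average shifts by $\eta J/\tau$. By Eq. (16), the Fisher information for $\eta$ is $[1+o(1)]J/D$ as $D\to0$. The van Trees inequality [18], with a $\cos^2$ prior, bounds the worst-case mean square error of any estimator of $\eta$ below by the inverse of $[1+o(1)]J/D+\pi^2/\eta_0^2$. For the bin average this lower bound becomes

$$
[1+o(1)]\,\frac{DJ}{\tau^2}. \tag{17}
$$

Now use Eq. (7) with an exponential mask of width $\ell\propto D$. As $D\to0$, $u$ converges to $u_0$, and the probability of reaching $|u|<\tfrac12\min|u_0|$ is exponentially small in $1/D$ [19]. Hence $\langle|d_k|^2\rangle=o(D)$. Each component of $\xi_k$ has variance $(D/\tau^2)\int_k\langle|g|^2\rangle dt$, which equals Eq. (17). Both signals attain the bound simultaneously.

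***Discussion.*** To compare with Ref. [2], we linearize Eq. (5) about a steady state. With $\Delta_1=\Gamma\cot\phi$ and $\Delta_2=\Delta_1+2\Pi a^2$,

$$
\delta\Gamma=-(\partial_t+\Gamma)\frac{\delta a}{a}+\Delta_1\,\delta\phi,\qquad
\delta\omega_0=-\Delta_2\frac{\delta a}{a}-(\partial_t+\Gamma)\,\delta\phi . \tag{18}
$$

Dropping $\partial_t$ and solving for $\delta a$ and $\delta\phi$ reproduces the response functions of Ref. [2]. At a fluctuation frequency $\Omega$, the ratio $|a\,\delta\phi/\delta a|$ is $|\Delta_2|/\sqrt{\Gamma^2+\Omega^2}$ for damping noise and $\sqrt{\Gamma^2+\Omega^2}/|\Delta_1|$ for frequency noise. The amplitude–quadrature test relies on the first ratio being the larger. The two cross at $\Gamma^2+\Omega^2=|\Delta_1\Delta_2|$, and for faster fluctuations the comparison is reversed. Equation (7) has no such restriction.

Strong nonlinearity suppresses the quasi-static response to frequency noise off resonance [2], but Eq. (16) shows that the motion loses no information about it at a given amplitude. Nor does nonlinearity add information at a given force. For constant $\Gamma$ and $D$, Eq. (3) with $m=1$ gives $\langle a^2\rangle\le F^2/\Gamma^2+2D/\Gamma$ in the stationary state. A linear oscillator on resonance already reaches $F^2/\Gamma^2+D/\Gamma$.

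The nonlinearity does matter for readout noise. To leading order in all the noises, Eq. (18) gives the noise floors of the two reconstructed signals as

$$
S_\Gamma^{\rm floor}=\frac{D+S(\Omega^2+\Gamma^2+\Delta_1^2)}{a^2},\qquad
S_{\omega_0}^{\rm floor}=\frac{D+S(\Omega^2+\Gamma^2+\Delta_2^2)}{a^2}.
$$

Since $a=(F/\Gamma)\sin\phi$, the damping floor is lowest at $\phi=\pi/2$, for any $\Pi$. There is no need to move off resonance to identify damping noise.

## 3. Conclusion

We have constructed two signals from the quadratures of a driven Duffing oscillator whose correlation functions converge to those of the damping and the resonance frequency. The construction does not require small or slow fluctuations, strong nonlinearity, or a single dominant source. With ideal readout its error bound is uniform over operating points and optimal in rate up to a logarithm. With white readout noise of any intensity, the joint law of the two parameters is still determined.

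The results hold for the rotating-frame model with a calibrated, noiseless drive and bounded fluctuations that do not respond to the motion. Drive noise, nonlinear damping and back-action on the noise source are not included. For arbitrary readout noise the rate we prove is only a power of $1/\ln N$, and we do not know whether it can be improved.
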